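# The enclosure method with a single heat flux for cavities of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata and Kawashita showed that one thermal measurement yields the length $l(p,D)$ of the shortest broken path from an exterior point $p$, via an unknown cavity $D$, to the surface of the body. Their theorem and Kawashita's extension require strictly convex cavities and exclude straight and grazing shortest paths. We remove convexity altogether, and we treat straight paths and a large class of grazing paths. We also show that every body admits one flux for which the formula holds for every $C^2$ cavity and almost every $p$. Two counterexamples show that the formula is false in general.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain. Let $D\ne\emptyset$ be an open set with $C^1$ boundary such that $\overline D\subset\Omega$ and $\Omega\setminus\overline D$ is connected. The normal $\nu$ points out of $D$ and out of $\Omega$. Fix $T>0$ and real functions $\rho\in L^\infty(\partial D)$ and $f\in L^2(\partial\Omega\times(0,T))$. Let $u$ be the weak solution of
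$$u_t=\Delta u\ \text{ in }(\Omega\setminus\overline D)\times(0,T),\qquad (\partial_\nu+\rho)u=0\ \text{ on }\partial D,\qquad \partial_\nu u=f\ \text{ on }\partial\Omega,\qquad u|_{t=0}=0 .$$
Put $E_y(x)=e^{-\tau|x-y|}/(2\pi|x-y|)$. For $p\notin\overline\Omega$, the *indicator function* is
$$I(\tau,p)=\int_0^T\!\!\int_{\partial\Omega}e^{-\tau^2t}\,(u\,\partial_\nu E_p-fE_p)\,dS\,dt .$$
Let $g(y,\tau)=\int_0^Te^{-\tau^2t}f(y,t)\,dt$. We call $f$ *admissible* if there are $\mu\in\mathbb R$ and $c,C>0$ such that $c\le\tau^\mu g\le C$ on $\partial\Omega$ for all large $\tau$. Define
$$r(x)=|x-p|,\qquad L(y)=\min_{x\in\overline D}\big(|p-x|+|x-y|\big),\qquad l=l(p,D)=\min_{\partial\Omega}L .$$
For $y\notin D$ the first minimum is attained on $\partial D$. We study the formula
$$\lim_{\tau\to\infty}\tau^{-1}\log|I(\tau,p)|=-l(p,D).\tag{1}$$

Let $Y=Y(p)=\{y\in\partial\Omega:L(y)=l\}$ be the set of endpoints of shortest paths. A point $y\in\partial\Omega$ is *lit* if $[p,y]\cap\overline D=\emptyset$, *shadowed* if $[p,y]\cap D\neq\emptyset$, and *grazing* otherwise. We have $L>r$ at lit points and $L=r$ at the others.

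### Previous results

Ikehata and Kawashita [IK, Theorem 1.1] proved (1) for $C^{2,\alpha}$ boundaries and Hölder continuous $\rho$ and $g$, under three assumptions:

- $D$ is strictly convex;
- all minimizing pairs $(x,y)$ are nondegenerate;
- all points of $Y$ are lit (in their notation, $\mathcal M_g\cup\mathcal M_2^-=\emptyset$).

Their Theorem 2.1 also gives the contribution of nondegenerate shadowed points, for one strictly convex cavity. They note that cancellation might then occur, and they leave grazing points untreated.

The best later result we know is Kawashita's [K, Theorem 1.1]. It removes nondegeneracy, allows finitely many strictly convex $C^2$ cavities, and covers some complex $\tau$. It still requires all points of $Y$ to be lit. Both proofs rest on kernel estimates that use strict convexity. For the wave equation, Ikehata [I] obtained a related formula for general obstacles in the lit case, by an argument specific to the Dirichlet condition.

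### New results

Call a grazing point $y\in Y$ *regular* if the following two conditions hold.

- **(G1)** The segment $[p,y]$ has finite-order contact with $\partial D$. That is, near each $x\in[p,y]\cap\partial D$ there is, for some $k$, a $C^k$ defining function of $\partial D$ whose $k$-th derivative along the segment is nonzero at $x$.
- **(G2)** The point $y$ is a local minimum point of $r|_{\partial\Omega}$, not necessarily strict.

Condition (G1) is automatic if $\partial D$ is real analytic, or is $C^2$ with positive Gauss curvature. Condition (G2) is automatic unless $p$ is a focal point of the known surface $\partial\Omega$ (Lemma 7).

**Theorem 1.** *Let $f$ be admissible and $p\notin\overline\Omega$. There is $n$ such that the following hold for large $\tau$.*

*(a) If all points of $Y$ are lit, then $\tau^{-n}\le e^{\tau l}I(\tau,p)\le\tau^n$.*

*(b) If each point of $Y$ is shadowed or regular grazing, then $\tau^{-n}\le -e^{\tau l}I(\tau,p)\le\tau^n$.*

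*In both cases (1) holds.*

*(c) Suppose $Y$ has no grazing points. Let $N_+,N_-\subset\partial\Omega$ be small neighbourhoods of its lit and shadowed parts, empty if that part is empty. Then*
$$I=(2+o(1))\int_{N_+}g(y,\tau)\int_{\partial D}E_p\,\partial_\nu E_y\,dS\,dS_y-(2+o(1))\int_{N_-}gE_p\,dS .$$

Part (a) is the theorem of [IK] and [K] with no assumption on the shape of $D$. (For the complex fluxes allowed in [IK], apply the lower bound to $\operatorname{Re}f$. The upper bound uses only $|g|\le C\tau^{-\mu}$.)

The next theorem has no hypothesis on shortest paths. Let $\Sigma$ be the medial axis of $\Omega$, that is, the set of points of $\Omega$ with at least two nearest points on $\partial\Omega$.

**Theorem 2.** *(a) If $\Sigma\cap\partial D$ has zero area, then (1) holds for every admissible $f$ and all $p$ in an open subset of $\mathbb R^3\setminus\overline\Omega$ of full measure.*

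*(b) Let $b\in\mathbb R^3$ lie outside a null set that depends only on $\Omega$, and let $f(y,t)=e^{b\cdot y}$. Then, for every $C^2$ cavity $D$ and every $\rho$, formula (1) holds for almost every $p$.*

Since $l(\cdot,D)$ is $1$-Lipschitz, in both cases the single measurement gives $l(p,D)$ for every $p$.

**Theorem 3.** *Let $f=1$ and $\rho=0$.*

*(a) There are smooth convex $\Omega$ and $D$, and a nonempty open set of points $p$, for which the limit in (1) equals $-l(p,D)-1$.*

*(b) There are a smooth $\Omega$, a ball $D$ and a point $p$ such that $Y$ is a single grazing point and $I(\cdot,p)$ has arbitrarily large zeros.*

Thus cases (a) and (b) of Theorem 1 cannot be merged, and (G2) cannot be dropped. Nor can the hypothesis on $\Sigma$ or the exceptional set of vectors $b$ be dropped from Theorem 2. We do not know whether (G1) is needed, and we consider only real $\tau$.

The proofs use weighted energy estimates of Agmon type [A] in place of kernel estimates. Grazing is handled by the quadratic identity (8).

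## 2. Reduction to an exterior problem

Throughout, $\tau$ is large and $c,C$ denote positive constants independent of $\tau$. Put $X=\mathbb R^3\setminus\overline D$, $\mathsf N=\partial_\nu+\rho$, and
$$\mathfrak a(z,\zeta)=\int_X(\nabla z\cdot\nabla\zeta+\tau^2z\zeta)-\int_{\partial D}\rho z\zeta .$$
We use the trace inequality
$$\int_{\partial D}|h|\le C\int_X(|\nabla h|+|h|).\tag{2}$$
Let $\Psi$ be locally Lipschitz on $X$ and bounded above, with bounded gradient. For $z\in H^1(X)$ and $F=e^\Psi z$ we have $\nabla z\cdot\nabla(e^{2\Psi}z)=|\nabla F|^2-|\nabla\Psi|^2F^2$. Hence (2), with $h=F^2$, gives
$$\mathfrak a(z,e^{2\Psi}z)\ge\int_X\Big(\tfrac12|\nabla F|^2+(\tau^2-|\nabla\Psi|^2-C_0)F^2\Big),\tag{3}$$
where $C_0$ depends only on $D$ and $\rho$. In particular $\mathfrak a$ is coercive.

Suppose $(\Delta-\tau^2)v=0$ near $\overline D$. Define $v^s\in H^1(X)$ by $\mathfrak a(v^s,\zeta)=\int_{\partial D}\zeta\,\mathsf Nv$ for all $\zeta\in H^1(X)$. Then $(\Delta-\tau^2)v^s=0$ and $\mathsf N(v+v^s)=0$. Since $(\tau^2-\Delta)E_y=2\delta_y$, Green's formula in $X$ and in $D$ gives, for $y\in X$,
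$$2v^s(y)=\int_{\partial D}(v+v^s)\,\mathsf NE_y=\int_{\partial D}v\,\mathsf NE_y+\mathfrak a(v^s,E_y^s).\tag{4}$$
For $v=E_p$ the last expression is symmetric in $p$ and $y$. Thus $E_p^s(y)=E_y^s(p)$. Set
$$R=E_p^s,\qquad G=E_p+R,\qquad U=G/E_p .$$
The negative part $G_-$ vanishes near $p$, and testing with it gives $\mathfrak a(G_-,G_-)=0$. Hence $U\ge0$.

**Lemma 1.** *We have $I=2\int_{\partial\Omega}\varphi R\,dS+O(e^{-\tau^2T})$, where $\|\varphi-g\|_\infty\le C\tau^{-1}\|g\|_\infty$.*

*Proof.* The first step is from [IK]. Let $w$ solve $(\Delta-\tau^2)w=0$ in $\Omega\setminus\overline D$, with $\mathsf Nw=0$ on $\partial D$ and $\partial_\nu w=g$ on $\partial\Omega$. The function $\int_0^Te^{-\tau^2t}u\,dt$ solves the same problem with right side $e^{-\tau^2T}u(\cdot,T)$. By coercivity it differs from $w$ by $O(e^{-\tau^2T})$ in $H^1$. So
$$I=\int_{\partial\Omega}(w\,\partial_\nu E_p-E_p\,\partial_\nu w)+O(e^{-\tau^2T}).\tag{5}$$

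Seek $w=V+V^s$ with $V=\int_{\partial\Omega}\varphi(y)E_y\,dS_y$. By the jump relation, the condition on $\partial\Omega$ reads $\varphi+S\varphi+\partial_\nu V^s=g$. The kernel of $S$ is bounded by $C(\tau+|x-y|^{-1})e^{-\tau|x-y|}$, so $\|S\varphi\|_\infty\le C\tau^{-1}\|\varphi\|_\infty$. On $\partial D$ we have $|\mathsf NV|\le Ce^{-c\tau}\|\varphi\|_\infty$. Coercivity and interior estimates give a bound of the same form for $\partial_\nu V^s$ on $\partial\Omega$. A Neumann series now produces $\varphi$ with the stated estimate.

By Green's formula in $\Omega$, the function $V$ contributes nothing to (5). By Green's formula outside $\Omega$, the function $V^s$ contributes $2V^s(p)=2\int\varphi(y)E_y^s(p)\,dS_y=2\int\varphi R$. ∎

## 3. Weighted estimates and shadowed points

Fix a compact set $K\subset X\setminus\{p\}$; constants may depend on it. Choose $r_0>0$ so that $\{p\}$, $K$ and $\overline D$ have mutual distances greater than $4r_0$. Choose $r_1>4r_0+\max_{K\cup\overline D}r$, and put $X_0=X\cap\{2r_0<r<r_1\}$.

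**Lemma 2.** *Let $\psi$ be locally Lipschitz on $X$ and bounded above, with $|\nabla\psi|\le2\sqrt\tau$ and $\partial_r\psi\le0$. Let $\alpha:(0,\infty)\to[0,\sqrt\tau]$ be measurable with $\int\alpha\le1$. Then*
$$\int_{X_0}e^{2\psi}\Big(|\nabla U|^2+\tau(1+\alpha(r))U^2\Big)\le C\tau\int_{r_0<r<2r_0}e^{2\psi}.$$

*Proof.* Take $\chi\in C_c^\infty(B(p,2r_0))$ equal to $1$ on $B(p,r_0)$, and put $z=G-\chi E_p\in H^1(X)$. Then $\mathfrak a(z,\zeta)=\int q\zeta$ with $q=[\Delta,\chi]E_p$. This function is supported in $\{r_0\le r\le2r_0\}$ and satisfies $|q|\le C\tau e^{-\tau r}$. Use (3) with
$$\Psi=\psi+\int_0^{\min(r,r_1)}(\tau-6-\alpha(t))\,dt .$$
Since $\partial_r\psi\le0$,
$$|\nabla\Psi|^2\le(\tau-6-\alpha)^2+4\tau\le\tau^2-\tau(2+\alpha).$$
Therefore
$$\int_X\Big(\tfrac12|\nabla F|^2+\tau(1+\alpha)F^2\Big)\le C\tau\,\|e^\psi\|_{L^2(r_0<r<2r_0)}\|F\|_{L^2(X)} .$$
Absorb $\|F\|_{L^2}$ into the left side. On $X_0$ we have $e^\psi U=hF$ with $|h|\le C$ and $|\nabla h|\le C\sqrt\tau$. The lemma follows. ∎

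For $y\in K$ put
$$s_y(x)=\operatorname{dist}(x,[p,y]),\qquad e_y(x)=|p-x|+|x-y|-|p-y| .$$
The function $s_y$ is convex and vanishes at $p$, so $\partial_rs_y\ge0$. On bounded sets at a fixed positive distance from $p$ and $y$,
$$e_y\ge cs_y^2,\qquad|\nabla e_y|\le Cs_y,\qquad\partial_re_y=\tfrac12|\nabla e_y|^2.\tag{6}$$
Indeed, every point of a prolate spheroid is within the length of the minor semi-axis from the focal segment, so $4s_y^2\le e_y(e_y+2|p-y|)$. The other two relations hold because $\nabla e_y$ is the sum of the unit vectors $\nabla r$ and $\nabla|x-y|$, and vanishes on the open segment.

**Lemma 3.** *Let $y\in K$.*

*(i) We have $\int_{\partial D}U^2\le C\sqrt\tau$ and $|R(y)|\le C\tau^2e^{-\tau L(y)}$.*

*(ii) If $x_1\in[p,y]$ and $\overline B(x_1,\Lambda/\sqrt\tau)\subset D$, then $U(y)\le Ce^{-\Lambda}$, with $C$ independent of $\Lambda$.*

*Proof.* (i) Apply Lemma 2 with $\psi=\alpha=0$, then (2) with a fixed cutoff, and then (4).

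(ii) Let $\Pi=\{x:(x-x_1)\cdot(y-p)>0\}$ and
$$\psi=-\sqrt\tau\,s_y+\mathbf 1_\Pi\,(\Lambda-\sqrt\tau\,s_y)_+ .$$
This function jumps only across a disc whose closure lies in $D$. So Lemma 2 applies, with $\alpha=0$. The ball $B(p,2r_0)$ misses $\Pi$, so the right side in Lemma 2 is bounded. On $\Pi$ we have $\psi\ge\Lambda-2\sqrt\tau s_y$, and $B(y,2r_0)\subset\Pi\cap X_0$. Hence
$$\int_{B(y,2r_0)}e^{-4\sqrt\tau s_y}U^2\le C\tau^{-1}e^{-2\Lambda}.$$
With the cutoff $\chi$ now centred at $y$, we have $2G(y)=\int G\,[\Delta,\chi]E_y$. By (6) and Cauchy–Schwarz,
$$U(y)\le C\tau\int_{r_0<|x-y|<2r_0}Ue^{-c\tau s_y^2}\le C\tau\cdot\tau^{-1/2}e^{-\Lambda}\cdot\tau^{-1/2}.\qquad∎$$

Near a shadowed point we may take $\Lambda=c\sqrt\tau$. Thus
$$R=-(1+o(1))E_p\quad\text{locally uniformly on the set of shadowed points.}\tag{7}$$

## 4. Lit points

Let $\Gamma=\{x\in\partial D:[p,x)\cap\overline D=\emptyset,\ \nu(x)\cdot(p-x)>0\}$. This set is relatively open in $\partial D$.

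**Lemma 4.** *As $\tau\to\infty$, $U\to2$ locally uniformly on $\Gamma$.*

*Proof.* Let $x_j\to x_\infty$ in $\Gamma$ and $\tau=\tau_j\to\infty$. Put $\omega=\nabla r(x_\infty)$ and $\nu_\infty=\nu(x_\infty)$. There is $\varepsilon\in(0,\frac12)$ such that, for large $j$,
$$r(x_j)-r(x)\le(1-2\varepsilon)|x-x_j|\qquad(x\in\partial D).$$
Otherwise, passing to a limit, either $[p,x_\infty)$ would meet $\partial D$ or $\omega$ would be tangent to $\partial D$ at $x_\infty$.

Apply (3) to $z=R/E_p(x_j)$ with $\Psi=-(1-\varepsilon)\tau|x-x_j|$. On $\partial D$,
$$e^\Psi|\mathsf NE_p|/E_p(x_j)\le C\tau e^{-\varepsilon\tau|x-x_j|},$$
and the right side is bounded in $L^2(\partial D)$. By (2), $\|F\|^2_{L^2(\partial D)}\le C\tau^{-1}\int_X(|\nabla F|^2+\tau^2F^2)$. It follows that $\int_X(|\nabla F|^2+\tau^2F^2)\le C/\tau$. So the functions $z_j(\xi)=z(x_j+\xi/\tau)$ satisfy
$$\int_{\tau(X-x_j)}e^{-2(1-\varepsilon)|\xi|}\big(|\nabla z_j|^2+z_j^2\big)\,d\xi\le C .$$

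The domains converge, locally in $C^1$, to the half-space $\{\xi\cdot\nu_\infty>0\}$. The functions $z_j$ solve $\Delta z_j=z_j$, with Robin coefficient $O(1/\tau)$ and with boundary data converging locally uniformly to $-\partial_{\nu_\infty}e^{-\omega\cdot\xi}$.

Flatten the boundaries. By the De Giorgi–Nash–Moser estimate, local $L^2$ bounds, bounded coefficients and bounded data give uniform local Hölder bounds up to the boundary ([GT, Theorem 8.24], after even reflection). A subsequence therefore converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a solution $z_\infty$ of the limiting Neumann problem. The limit obeys the same weighted bound.

Let $\omega^*=\omega-2(\omega\cdot\nu_\infty)\nu_\infty$. Then $e^{-\omega^*\cdot\xi}$ solves the same problem. Since $\omega^*\cdot\nu_\infty>0$, it also obeys the weighted bound, after decreasing $\varepsilon$. The even extension $Z$ of $z_\infty-e^{-\omega^*\cdot\xi}$ solves $\Delta Z=Z$ in $\mathbb R^3$. Testing with $e^{-2(1-\varepsilon)|\xi|}Z$ gives $Z=0$. Hence $U(x_j)=1+z_j(0)\to2$. ∎

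**Lemma 5.** *Uniformly for $y$ in a compact set of lit points,*
$$R(y)=(1+o(1))\int_{\partial D}E_p\,\partial_\nu E_y\ \ge\ c\tau\int_{\partial D}e^{-\tau(|p-x|+|x-y|)}dS_x\ \ge\ c'\tau^{-1}e^{-\tau L(y)} .$$

*Proof.* Let $x\in\overline D$ realize $L(y)$. Put $\omega=\nabla r(x)$ and $\eta=(y-x)/|y-x|$. Since $y$ is lit, $\omega\neq\eta$. Minimality forces $x\in\partial D$ and makes $\eta-\omega$ a positive multiple of $\nu(x)$. So the law of reflection holds, and $\eta\cdot\nu=-\omega\cdot\nu>0$. A point of $[p,x)\cap\overline D$ would give a strictly shorter path. Hence $x\in\Gamma$.

By compactness there is $\delta>0$ such that all $x\in\partial D$ with $|p-x|+|x-y|\le L(y)+\delta$ lie in a fixed compact subset of $\Gamma$ and satisfy $\eta\cdot\nu\ge c$. For these $x$, Lemma 4 gives
$$G\,\mathsf NE_y=(2+o(1))E_p\,\partial_\nu E_y\asymp\tau e^{-\tau(|p-x|+|x-y|)}.$$
By Lemma 3(i), the other points contribute $O(\tau^2e^{-\tau(L(y)+\delta)})$ to (4). The last inequality of the lemma follows by integrating over a patch of radius $1/\tau$ around a minimizer. ∎

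## 5. Grazing points and the proof of Theorem 1

For $y\in X\setminus\{p\}$ put
$$m_y(x)=\frac{E_p(x)E_y(x)}{2E_p(y)}=\frac{|p-y|\,e^{-\tau e_y(x)}}{4\pi|x-p||x-y|},\qquad\lambda_y=\tau\big(L(y)-r(y)\big)=\tau\min_{\partial D}e_y .$$
The key identity is
$$1-U(y)^2=\mathcal D_y-\mathcal B_y,\qquad\mathcal D_y=2\int_Xm_y|\nabla U|^2,\qquad\mathcal B_y=\int_{\partial D}(\partial_\nu m_y+2\rho m_y)\,U^2.\tag{8}$$

To prove it, let $W=E_p(U^2-1)=2R+R^2/E_p$. We have $\operatorname{div}(E_p^2\nabla U)=0$ away from $p$, and $W$ is Lipschitz near $p$. So $(\Delta-\tau^2)W=2E_p|\nabla U|^2$ in $X$. By (4), for fixed $\tau$, the functions $U$ and $\nabla U$ are bounded near infinity. Green's formula gives
$$2W(y)+2\int_XE_yE_p|\nabla U|^2=\int_{\partial D}(W\partial_\nu E_y-E_y\partial_\nu W).$$
On the right, $W$ may be replaced by $E_pU^2$, by Green's formula in $D$. The condition $\mathsf NG=0$ gives $\partial_\nu(E_pU^2)=-(\partial_\nu E_p+2\rho E_p)U^2$. Dividing by $2E_p(y)$ yields (8). Near $\partial D$, this computation is justified by testing the weak equation for $U$ with smooth multiples of $U$.

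**Proposition 6.** *Let $y_0\in\partial\Omega$ be a grazing point satisfying (G1). There is a neighbourhood $N$ of $y_0$ such that, for large $\tau$,*
$$R(y)\le-\tau^{-1}e^{-\tau L(y)}\qquad\text{whenever }y\in N\text{ and }\lambda_y\le6\log\tau .$$

*Proof.* Put $\omega_0=\nabla r(y_0)$ and $c_0=\frac12\operatorname{dist}(D,\partial\Omega)$. By (G1) and Rolle's theorem, the contact set $[p,y_0]\cap\overline D$ is finite.

Recall the sublevel estimate: if $|h^{(k)}|\ge c$ on an interval, then $|\{|h|\le\sigma\}|\le C\sigma^{1/k}$. Apply it near each contact point. We obtain $k\ge2$ such that, for unit vectors $\omega$ near $\omega_0$ and small $\sigma$, the set
$$Z(\omega,\sigma)=\{t\in[0,r(y_0)+c_0]:\operatorname{dist}(p+t\omega,\partial D)\le3\sigma\}$$
has measure at most $C\sigma^{1/k}$. Put $\gamma=1/(5k)$.

Fix a small $\delta>0$, specified in Step 3. The segments $\{x+t\omega_0:\delta\le t\le2\delta\}$, with $x$ in the contact set, lie in $X$. Let $K\subset X$ be a small compact neighbourhood of these segments and of $y_0$.

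*Step 1: the boundary term.* We claim that
$$|\mathcal B_y|\le\tau^{-\gamma+o(1)}e^{-\lambda_y}\qquad\text{if }y\in K\text{ and }\lambda_y\le6\log\tau.\tag{9}$$
Let $\sigma=\tau^{-1/2}(\log\tau)^{2/3}$ and $P=\{x\in\partial D:s_y(x)\le\sigma\}$. By (6) and Lemma 3(i), the contribution of $\partial D\setminus P$ decays faster than every power of $\tau$. On $P$, (6) gives $|\nabla m_y|+m_y\le C\tau\sigma e^{-\lambda_y}$.

Let $\beta=(1-\operatorname{dist}(\cdot,P)/\sigma)_+$ and $Z=Z(\nabla r(y),\sigma)$. Then $|Z|\le\tau^{-2\gamma}$. On $\operatorname{supp}\beta$ we have $r\in Z$ and $s_y\le2\sigma$, so $e^{2\sqrt\tau s_y}=\tau^{o(1)}$ there. Lemma 2, with $\psi=-\sqrt\tau s_y$ and $\alpha=\tau^{2\gamma}\mathbf 1_Z$, gives
$$\int_{X\cap\operatorname{supp}\beta}\big(|\nabla U|^2+\tau^{1+2\gamma}U^2\big)\le\tau^{o(1)} .$$
Now (2), with $h=\beta U^2$ and $|\nabla\beta|\le\sqrt\tau$, gives $\int_PU^2\le\tau^{-1/2-\gamma+o(1)}$. This proves (9).

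*Step 2: auxiliary points in the shadow.* Let $y$ be near $y_0$ with $\lambda_y\le6\log\tau$. Choose $x_*\in\partial D$ with $\tau e_y(x_*)=\lambda_y$. By (6), $s_y(x_*)\le C(\tau^{-1}\log\tau)^{1/2}$, so $x_*$ is close to the contact set.

Fix $\Lambda$ so that $Ce^{-\Lambda}\le\frac12$ in Lemma 3(ii). Put $x_1=x_*-2(\Lambda+1)\tau^{-1/2}\nu(x_*)$. Since $\partial D$ is $C^1$, we have $\overline B(x_1,(\Lambda+1)\tau^{-1/2})\subset D$ for large $\tau$. With $\omega_1=\nabla r(x_1)$, define
$$Q=\{x_1+t\omega_1+\xi:\ \delta\le t\le2\delta,\ \xi\perp\omega_1,\ |\xi|\le\tau^{-1/2}\}.$$
If $N$ is small and $\tau$ is large, then $Q\subset K$. For $y'\in Q$, the segment $[p,y']$ passes within $\tau^{-1/2}$ of $x_1$. Hence $\lambda_{y'}=0$ and $0\le U(y')\le\frac12$. By (8) and (9),
$$\mathcal D_{y'}\ge\tfrac12\qquad(y'\in Q).\tag{10}$$

*Step 3: comparison of the weights.* Go from $x_*$ to $x_1$, then radially to $x_1+t\omega_1$, then to $y'\in Q$. The first and last legs have length $O(\tau^{-1/2})$. For large $\tau$, the whole path stays at distance at least $c_0$ from $p$ and $y$, and on it $s_y\le C_1(\tau^{-1}\log\tau)^{1/2}$. Here $C_1$ is independent of $\delta$ and $\Lambda$. By (6),
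$$\tau e_y(y')\le\lambda_y+C_2\delta\log\tau+O(\sqrt{\log\tau}),$$
with $C_2$ independent of $\delta$. We choose $\delta$ with $C_2\delta<\gamma/2$. Then $\tau e_y(y')\le\lambda_y+\frac\gamma2\log\tau$.

The triangle inequality gives $e_y(x)\le e_{y'}(x)+e_y(y')$ for all $x$. Thus
$$m_{y'}(x)\le C\big(1+|x-y'|^{-1}\big)\,\tau^{\gamma/2}e^{\lambda_y}\,m_y(x).$$
The mean of $|x-y'|^{-1}$ over $y'\in Q$ is at most $C\log\tau$, uniformly in $x$. Averaging (10) over $Q$ therefore gives
$$\mathcal D_y\ge c\,\tau^{-\gamma/2}(\log\tau)^{-1}e^{-\lambda_y}.$$
By (8) and (9), $1-U(y)\ge\frac12(1-U(y)^2)\ge\tau^{-\gamma}e^{-\lambda_y}$ for large $\tau$. Finally, $R=-(1-U)E_p$ and $E_p(y)e^{-\lambda_y}=e^{-\tau L(y)}/(2\pi r(y))$. Since $\gamma<1$, the proposition follows. ∎

**Proof of Theorem 1.** In Lemma 1 we have $\varphi=(1+o(1))g\asymp\tau^{-\mu}$. Lemma 3(i) gives the upper bounds. It also shows that the complement of any neighbourhood of $Y$ contributes $O(e^{-\tau(l+c)})$. Since $L$ is $1$-Lipschitz, the integral of $e^{-\tau L}$ over a patch of $\partial\Omega$ of radius $1/\tau$ around a point of $Y$ is at least $c\tau^{-2}e^{-\tau l}$. Parts (a) and (c) now follow from Lemma 5 and (7).

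For (b), let $Y_\tau=\{y\in\partial\Omega:L(y)\le l+6\tau^{-1}\log\tau\}$. These sets shrink to the compact set $Y$. Near a regular grazing point, (G2) gives $r\ge l$, so $\lambda_y\le6\log\tau$ on that part of $Y_\tau$. By Proposition 6, (7) and a finite covering of $Y$, we get $R\le-\tau^{-1}e^{-\tau L}$ on all of $Y_\tau$. Outside $Y_\tau$, Lemma 3(i) gives $|R|\le C\tau^{-4}e^{-\tau l}$. Hence
$$\tau^\mu e^{\tau l}I\le-c\tau^{-3}+C\tau^{-4}.\qquad∎$$

## 6. Proof of Theorem 2

Let $\kappa_1,\kappa_2$ be the principal curvatures of $\partial\Omega$, taken positive for a ball. The $C^1$ map $\mathcal E(y,t)=y-t\nu(y)$ on $\partial\Omega\times\mathbb R$ has Jacobian
$$J(y,t)=(1-t\kappa_1(y))(1-t\kappa_2(y)).$$
Its critical values are the *focal points* of $\partial\Omega$. They form a null set, by Sard's theorem for $C^1$ maps between manifolds of equal dimension.

If $(x,y)$ is a minimizing pair and $d=|x-y|$, then $y$ is a nearest point of $\partial\Omega$ to $x$. So $x=\mathcal E(y,d)$, and both factors of $J(y,d)$ are nonnegative.

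**Lemma 7.** *If $y\in Y$ is not lit, then $p=\mathcal E(y,l)$ and $\kappa_1(y),\kappa_2(y)\le1/l$. If moreover $p$ is not focal, then $y$ is a nondegenerate local minimum point of $r|_{\partial\Omega}$.*

*Proof.* Take $x\in[p,y]\cap\partial D$. The pair $(x,y)$ is minimizing, so $p=\mathcal E(y,l)$. Thus $y$ is a critical point of $r|_{\partial\Omega}$, with Hessian eigenvalues $1/l-\kappa_1$ and $1/l-\kappa_2$.

Let $\Theta$ be the central projection from $p$ of a neighbourhood of $x$ onto a neighbourhood of $y$ in $\partial\Omega$. It is a $C^2$ submersion. On $\overline D$ near $x$ we have $r\circ\Theta=L\circ\Theta\ge l$. So the Hessian of $r\circ\Theta$ at its critical point $x$ is nonnegative on the open half-space of directions pointing into $D$. A quadratic form that is nonnegative on a half-space is nonnegative everywhere. ∎

Let $\mathcal O=\{(y,t):t>0,\ t\kappa_1(y)<1,\ t\kappa_2(y)<1\}$. Cover $\mathcal O$ by countably many open subsets on which $\mathcal E$ is a diffeomorphism, with images $O_j$ and inverses $(\pi_j,t_j)$. Since $\nabla t_j=-\nu\circ\pi_j$, each $t_j$ is $C^2$.

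Call $x\in\partial D$ a *straight point for $p$* if $x\in[p,y]$ for some $y\in Y(p)$. Since $|x-y|<l$, Lemma 7 shows that $(y,|x-y|)=(\pi_j(x),t_j(x))$ for some $j$. The point $p$ lies on the normal line at $\pi_j(x)$. The normal lines through a null subset of $\partial\Omega$ cover a null subset of $\mathbb R^3$. This has two consequences.

- **(N1)** If $A\subset\partial D$ has zero area, then for almost every $p$ no straight point lies in $A$.
- **(N2)** For almost every $p$, the set $Y(p)$ has no grazing point.

For (N2), note that a grazing point of $Y$ is a critical value of some $\pi_j|_{\partial D\cap O_j}$, and apply Sard's theorem.

By Rademacher's theorem and (N2), we may assume that $l(\cdot,D)$ is differentiable at $p$ and that $Y$ has no grazing point. Theorem 1 then applies unless $Y$ contains both lit and shadowed points. Call such a $p$ *mixed*.

For every minimizing pair $(x',y)$ we have $l(p',D)\le|p'-x'|+|x'-y|$, with equality at $p'=p$. So $\nabla_pl=(p-x')/|p-x'|$, and all such $x'$ lie on one ray from $p$. Let $\omega$ be its direction and $x$ its first point in $\overline D$. By the proof of Lemma 5, a shortest path with a lit endpoint reflects transversally at $x$. So for mixed $p$,
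$$Y=\{y_1,y_2\},\qquad y_2=p+l\omega,$$
where $y_1\ne y_2$ is the mirror image of $y_2$ in the tangent plane to $\partial D$ at $x$. Both points are nearest to $x$, at distance $d=l-r(x)$. Thus $x$ is a straight point lying in $\Sigma$.

**Proof of (a).** By (N1), the mixed points form a null set. So for almost every $p$, the set $Y(p)$ is entirely lit or entirely shadowed. The set of such $p$ is open, because $Y(p)$ is upper semicontinuous in $p$ and both conditions are open in $(p,y)$. Apply Theorem 1. ∎

**Proof of (b).** We first choose $b$. Each set
$$\Sigma_{ij}=\{x\in O_i\cap O_j:\ t_i(x)=t_j(x),\ \pi_i(x)\ne\pi_j(x)\}$$
is a $C^1$ surface, since $\nabla t_i\ne\nabla t_j$ on it. For fixed $x\in\Sigma_{ij}$, the equation
$$e^{b\cdot\pi_i(x)}J(\pi_i(x),t_i(x))^{-1/2}=e^{b\cdot\pi_j(x)}J(\pi_j(x),t_j(x))^{-1/2}\tag{11}$$
confines $b$ to a plane. By Fubini's theorem, for almost every $b$, the set of points $x\in\Sigma_{ij}$ satisfying (11) has zero area for all $i,j$. Fix such a $b$. This choice involves only $\Omega$.

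Now let $\partial D$ be $C^2$. For $x'\in\partial D\cap O_j$, let $\Upsilon_j(x')$ be the mirror image of $\pi_j(x')$ in the tangent plane to $\partial D$ at $x'$. The map $\Upsilon_j$ is $C^1$. Put
$$A_j=\{x'\in\partial D\cap O_j:\ \Upsilon_j(x')\in\partial\Omega,\ \ \mathcal E(\Upsilon_j(x'),t_j(x'))=x'\}.$$
Let $p$ be mixed, and choose $j$ with $(y_2,d)=(\pi_j(x),t_j(x))$. Then $x\in A_j$. By (N1), after discarding a null set of points $p$, we may assume that $x$ is a density point of $A_j$ and that (11) fails whenever $x\in\Sigma_{ij}$. We may also assume that $p$ is not focal.

Differentiate the identity defining $A_j$ at the density point $x$. This shows that the range of the differential of $\mathcal E$ at $(y_1,d)$ contains $T_x\partial D$. The range also contains $\nu(y_1)$, which is transversal to $\partial D$ at $x$. Hence $J(y_1,d)\ne0$, so $(y_1,d)\in\mathcal O$. Write $(y_1,d)=(\pi_i(x),t_i(x))$; then $x\in\Sigma_{ij}$.

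On $A_j$ near $x$ we have $t_i=t_j$. Since $x$ is a density point, $(r+t_i)|_{\partial D}$ and $(r+t_j)|_{\partial D}$ have the same Hessian $H$ at $x$.

We have $\nabla(r+t_j)(x)=0$. The Hessian of $r+t_j$ in $\mathbb R^3$ annihilates $\omega$. On $\omega^\perp$ its eigenvalues are
$$\frac1{r(x)}-\frac{\kappa}{1-d\kappa}=\frac{1-l\kappa}{r(x)(1-d\kappa)}>0,\qquad\kappa=\kappa_1(y_2),\ \kappa_2(y_2).$$
The projection $T_x\partial D\to\omega^\perp$ has Jacobian $|\omega\cdot\nu(x)|$. So $H$ is positive definite, and
$$\det H=\frac{(\omega\cdot\nu(x))^2\,J(y_2,l)}{r(x)^2\,J(y_2,d)} .$$

Apply Laplace's method to the two integrals in Theorem 1(c), with $g\sim\tau^{-2}e^{b\cdot y}$.

In the first integral, the phase has its only minimum at $(x,y_1)$. Its critical value in $y$ is $r+t_i$, so its Hessian determinant is $d^{-2}J(y_1,d)\det H$. The leading amplitude is $\tau g\,|\omega\cdot\nu(x)|/(4\pi^2r(x)d)$.

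In the second integral, the Hessian determinant is $l^{-2}J(y_2,l)$ and the amplitude is $g/(2\pi l)$. We obtain
$$\tau^3e^{\tau l}I(\tau,p)\longrightarrow2\sqrt{\frac{J(y_2,d)}{J(y_2,l)}}\left(\frac{e^{b\cdot y_1}}{\sqrt{J(y_1,d)}}-\frac{e^{b\cdot y_2}}{\sqrt{J(y_2,d)}}\right).$$
The limit is nonzero because (11) fails. So (1) also holds for almost every mixed $p$. ∎

## 7. Proof of Theorem 3

### (a) Cancellation on an open set

Write $x=(x',x_3)$. Choose smooth bounded convex domains $\Omega$ and $D$, with $\overline D\subset\Omega$, which in the cylinder $\{|x'|<20\}$ coincide with $\{|x_3|<1\}$ and $\{-\frac12<x_3<0\}$ respectively. By convexity, $|x_3|\le1$ on $\overline\Omega$.

Let $|p-(0,0,2)|<\frac12$. Paths that leave the cylinder have length greater than $19$. All other paths have vertical variation at least $p_3+1$, and a vertical path attains this value. So $l=p_3+1$. Put
$$v_+=\frac{g\cosh(\tau x_3)}{\tau\sinh\tau},\qquad v_-=\frac{g\cosh(\tau(x_3+\frac12))}{\tau\sinh(\tau/2)},\qquad g=\frac{1-e^{-\tau^2T}}{\tau^2}.$$

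Let $w$ be as in (5); it is bounded in $H^1$. Inside the cylinder, $w-v_+$ has zero Neumann data on both faces of the slab $0<x_3<1$. The same holds for $w-v_-$ on the slab $-1<x_3<-\frac12$. By repeated even reflection, each difference extends to a solution $z$ of $\Delta z=\tau^2z$ in the whole cylinder, with uniformly bounded $L^2$ norms on balls. The mean value formula
$$\int_{B(x,10)}z=z(x)\int_{B(0,10)}\frac{\sinh(\tau|\xi|)}{\tau|\xi|}\,d\xi$$
gives $z=O(e^{-9\tau})$ for $|x'|\le10$.

Since $v_+$ solves the equation in $\Omega$, we may replace $w$ by $w-v_+$ in (5). The part of $\partial\Omega$ with $|x'|\ge10$ contributes $O(e^{-9\tau})$, and so does the upper face. On the lower face, $\partial_\nu(w-v_+)=0$ and $v_--v_+=g/(\tau\sinh\tau)$. Also $\int_{\{x_3=-1\}}\partial_\nu E_p=-e^{-\tau l}$. Since $l+1<9$,
$$I(\tau,p)=-\frac{g\,e^{-\tau l}}{\tau\sinh\tau}+O(e^{-9\tau})=-(2+o(1))\,\tau^{-3}e^{-\tau(l+1)} .\qquad∎$$

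### (b) Oscillation caused by one grazing point

Let $p=0$ and $D=B((0,0,1),\frac1{10})$. For $\omega\in S^2$, let $\phi$ be the azimuth and put $\zeta=\sqrt{99/100}-\omega_3$. The ray in direction $\omega$ meets $\overline D$ exactly when $\zeta\le0$. For $r$ near $\frac32$ we have $L=r$ if $\zeta\le0$. By (6), $r<L\le r+C\zeta^2$ for small $\zeta>0$.

Choose disjoint closed intervals $\mathcal I_j\not\ni0$ of azimuths, converging to $0$. Choose $\chi_j\in C_c^\infty(\operatorname{int}\mathcal I_j;[0,1])$ equal to $1$ on a subinterval. Let $\beta(\phi)\ge0$ be smooth, vanish only at $\phi=0$, and equal a constant $\beta_j$ on $\mathcal I_j$. Take the $\beta_j$ so small that $\sum\beta_j^2\|\chi_j\|_{C^j}<\infty$. Let $\chi(\zeta)$ be a cutoff equal to $1$ near $0$ and vanishing near the poles. For parameters $c_j\in[0,\beta_j^2]$, set
$$h=\zeta^2+\chi(\zeta)\Big(\beta^2-2\beta\zeta-\sum_jc_j\chi_j\Big),\qquad\Omega=\{t\omega:\ \tfrac1{10}<t<\tfrac32+h(\omega)\}.$$
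This domain is smooth. Take $\beta$ so small that $\overline D\subset\Omega$ and $h>0$ wherever $\chi\ne1$. On the inner sphere $L>\frac32$. (If one wants $\mathbb R^3\setminus\overline\Omega$ connected, drill a fixed thin channel along the negative $x_3$-axis, where also $L>\frac32$.)

Let $c_j^*$ be the least $c\ge0$ for which the surface
$$r=\tfrac32+(\zeta-\beta_j)^2-c,\qquad 0\le\zeta\le2\beta_j,$$
meets $\{L\le\frac32\}$. For $c=0$ it does not. For $c=\beta_j^2$ it meets $\{L<\frac32\}$ at small $\zeta>0$. So $0<c_j^*<\beta_j^2$.

If $c_j<c_j^*$ for all $j$, then $l=\frac32$ and $Y=\{y_0\}$, where $y_0$ is the grazing point with $\zeta=\phi=0$. Suppose now that only finitely many $c_j$ are nonzero.

**(A)** *If $c_j<c_j^*$ for all $j$, then $I<0$ for large $\tau$.* Indeed, $h\ge0$ near $y_0$, so $y_0$ is regular and Theorem 1(b) applies.

**(B)** *If instead $c_j=c_j^*$ for one $j$, then $I>0$ for large $\tau$.* Here still $l=\frac32$, and $Y$ consists of $y_0$ and a compact set of lit points containing a circular arc. The smooth phase $|p-x|+|x-y|$ on $\partial D\times\partial\Omega$ is thus minimal along a curve. By Lemma 5, a neighbourhood of the lit part contributes at least $c\tau^{-1/2}$ to $\tau^2e^{\tau l}I$.

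Near $y_0$ we have $R\ge-E_p$ and $r=l+(\zeta-\beta)^2$. So the patch $|\phi|,|\zeta|<\varepsilon$ around $y_0$ contributes at least $-C\varepsilon\tau^{-1/2}$. The rest of $\partial\Omega$ contributes an exponentially small amount. Taking $\varepsilon$ small proves (B).

For fixed $\tau$, the number $I(\tau,p)$ depends continuously on $h\in C^1(S^2)$. This follows by pulling the weak problem back to a fixed domain, where its coefficients depend continuously on $h$ in the supremum norm.

Start with all $c_j=0$ and repeat the following step. By (A), select a value of $\tau$ with $I<0$, exceeding all previously selected values by at least $1$. Choose $j$ larger than all indices used so far, and so large that arbitrary changes of the $c_i$ with $i\ge j$ preserve the signs of $I$ at all selected values. Set $c_j=c_j^*$. By (B), select a larger $\tau$ with $I>0$. Then decrease $c_j$ slightly, preserving that sign.

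The limiting domain is smooth and has $c_j<c_j^*$ for all $j$, so $Y=\{y_0\}$. Its indicator function is continuous in $\tau$ and alternates in sign along a sequence tending to infinity. It therefore has arbitrarily large zeros. ∎
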